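\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Optimal Wegner estimates without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
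We consider alloy type random Schr\"odinger operators on $L^2(\RR^d)$, $d\ge2$, whose single site potential changes sign. We prove Wegner estimates which are linear in the volume and, up to a term exponentially small in the side length of the box, in the length of the energy interval. No linear combination of translates of the single site potential has to be of fixed sign. If the free Laplacian is a possible realisation of the model, the estimate holds at all energies and any disorder for single site potentials which are definite and regular near the boundary of their support, and arbitrary elsewhere. For a general single site potential and periodic background it holds up to the energy at which there is one state per unit cell. In both cases the integrated density of states is locally Lipschitz continuous.
\end{abstract}

\maketitle

\section{Model and results}

Let $d\ge2$. We consider on $L^2(\RR^d)$ the \emph{alloy type model}
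\[
H_\omega=-\Delta+V_\per+\sum_{k\in\ZZ^d}\omega_ku_k,\qquad u_k:=u(\,\cdot-k).
\]
The background $V_\per$ is real, bounded and $\ZZ^d$-periodic. The single site potential $u$ is real, bounded, compactly supported, continuous outside a closed set of measure zero, and not almost everywhere zero. The coupling constants $\omega_k$ are independent and have a common density $f$, which is bounded and compactly supported.

Put $\Lambda_l=[-l-\frac12,l+\frac12]^d$ and let $\chi_k$ be the indicator function of $k+\Lambda_0$. If the coupling constants in $\Lambda_l$ are continued periodically, $H_\omega$ defines an operator $H_\omega^l$ on the torus $\RR^d/(2l+1)\ZZ^d$. We write $P_\omega^l(I)$ for its spectral projections. The \emph{integrated density of states} is the right continuous function $N$ with
\[
N(E)=\lim_{l\to\infty}(2l+1)^{-d}\,\EE\Tr P_\omega^l(\,]-\infty,E])
\]
at its points of continuity. An upper bound on $\EE\Tr P_\omega^l(I)$ is called a Wegner estimate, after \cite{Weg81}. It is called optimal if it is proportional to the volume and to $|I|$. In that case $N$ is Lipschitz continuous, so that the \emph{density of states} $N'$ exists and is bounded. The derivative of an eigenvalue with respect to $\omega_k$ equals $\int u_k\psi^2$, where $\psi$ is the real normalised eigenfunction. If $u$ changes sign, all these derivatives may vanish simultaneously. This is the obstacle to a Wegner estimate.

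Our first theorem restricts $u$ only near the boundary of its support. We say that $u$ has a \emph{definite rim} if there are a bounded, open, convex set $U$ outside which $u$ vanishes, a compact set $U_0\subset U$, and a measure $\mu\ge0$ on $\RR^d$ such that $\varrho(x):=\int e^{2\zeta\cdot x}d\mu(\zeta)$ is finite on $U$ and, for one choice of the sign,
\begin{equation}\label{e:rim}
0<c\le\pm\,u\varrho\le C\qquad\text{on }U\setminus U_0 .
\end{equation}

\begin{thm}\label{t:all}
Let $V_\per=0$ and $0\in\supp f$, and let $u$ have a definite rim. Then for every $E\in\RR$ there is a constant $C_W(E)$ such that for all intervals $I\subset\,]-\infty,E]$ and all $l\in\NN$
\begin{equation}\label{e:wegner}
\EE\Tr P_\omega^l(I)\le C_W(E)\,(2l+1)^d\,\big(|I|+e^{-l}\big).
\end{equation}
\end{thm}

The second theorem makes no further assumption on $u$, $V_\per$ or $f$. Denote by $N_t$ the integrated density of states of the periodic operator in which all coupling constants equal $t$.

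\begin{thm}\label{t:band}
The estimate \eqref{e:wegner} holds for every $E$ such that $N_t(E)<1$ for some $t\in\supp f$.
\end{thm}

Letting $l\to\infty$, we obtain in both cases
\[
N(E_2)-N(E_1)\le C_W(E)\,(E_2-E_1),\qquad E_1\le E_2\le E .
\]
In finite volume, \eqref{e:wegner} has the optimal form as soon as $|I|\ge e^{-l}$. This includes the intervals which are used in multiscale analysis. The constant $C_W(E)$ is not explicit.

Here are some examples. With $\mu=\delta_0$, condition \eqref{e:rim} says that $\pm u\ge c$ near $\partial U$. On $U=\,]-1,1[^d$ one can also take for $1/\varrho$ the functions $\prod_i(1-x_i^2)^\alpha$, $\alpha>0$, or $u^0=\prod_i\exp(-1/(1-x_i^2))$. Indeed, $(1\pm x_i)^{-\alpha}$ is the Laplace transform of a positive measure, and this property is preserved by sums and products. Thus \emph{every} single site potential acquires a definite rim when an arbitrarily small multiple of a wide dilate of $u^0$ is added. In particular, Theorem \ref{t:all} applies to a dense subset of $C_c^\infty(\RR^d)$, which contains functions of mean zero. If $V_\per=0$ and $0\in\supp f$, Theorem \ref{t:band} covers, for every $u$ and every disorder, all $E<4\pi$ in two dimensions and all $E<(6\pi^2)^{2/3}$ in three.

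\smallskip

We now compare this with earlier work. For $u\ge0$ the optimal estimate is due to Combes, Hislop and Klopp \cite{CHK07a}; see also \cite{Kle13}. For sign-changing $u$ on $\RR^d$ there have been two approaches.

The first was developed by Veseli\'c, partly with Kostrykin \cite{Ves02,KV06,Ves10}. It concerns generalised step functions $u=\sum_k\alpha_kv(\cdot-k)$ with $v\ge\kappa\chi_0$. If the Fourier transform of $\alpha$ has no zeros and $f$ has bounded variation, \cite{Ves10} gives the optimal estimate at all energies. Without the condition on $\alpha$, the paper \cite{LPTV15} gives a bound with a higher power of the volume. These proofs rest on non-negative linear combinations of the $u_k$. There are no such combinations if, for instance, $u$ changes sign and is supported in the unit cube.

The second approach is the vector field method of Klopp \cite{Klo95} and of Hislop and Klopp \cite{HK02}. It allows any continuous $u$. It yields H\"older continuity of $N$ below the spectrum of $-\Delta+V_\per$ and, for weak disorder, in its gaps. If $0\in\supp f$, Theorem \ref{t:band} improves this to Lipschitz continuity in the first range and extends that range into the unperturbed spectrum. More is known for non-monotone lattice models, see \cite{ESS14} and the discussion in \cite{LPTV15}.

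\smallskip

As in the work of Erd\H os and Hasler on random magnetic fields \cite{EH12}, we bound the gradient of an eigenvalue from below. In our situation this bound is probabilistic. Call a solution \emph{neutral} if all integrals $\int u_k\psi^2$ vanish. In certain local configurations, two neutral solutions nearly coincide once they agree in a number of linear functionals which is \emph{smaller} than the number of coupling constants allowed to vary. Consequently the configurations which carry an almost neutral solution have very small probability. This count uses a bound on the averaged spectral shift function at fixed energy. Such bounds are known for $u\ge0$ \cite{AENSS06,CHK07b,Geb19}. We prove one for every $u$.

Several tools come from elsewhere: the Carleman estimate of Bourgain and Kenig \cite{BK05}, a variant of the dominating boxes of Rojas-Molina and Veseli\'c \cite{RV13}, and Faddeev's Green functions \cite{Fad65}. Lemma \ref{l:cross} is a quantitative form of the classical inertia count for indefinite operator pencils. A sign condition imposed only near the boundary was used by Sylvester \cite{Syl12} to prove discreteness of transmission eigenvalues, and Lemma \ref{l:radiate} is a statement of that kind.

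\section{Proof of Theorems \ref{t:all} and \ref{t:band}}

\begin{rem}[Cubes and conventions]
\emph{Unit cubes} are centred at lattice points. They will be grouped into \emph{cells} $Q$, and the cells into \emph{boxes} $S$. We write $\|\cdot\|_X$ for the norm of $L^2(X)$, $X^r$ for the $r$-neighbourhood of $X$, and $B(y,r)$ for balls. Functions of $x$ are real. Changing the signs of $u$ and $\omega$ if necessary, we assume that the sign in \eqref{e:rim} is positive, and that $u\ge c>0$ on the double $2b$ of some ball $b$. We put $b_k=b+k$. Interior elliptic estimates, such as Caccioppoli's inequality, are used freely.

The letter $\Pi$ stands for bounded linear maps from a Sobolev space into some $\RR^n$, and $\rank\Pi:=n$. Let $Y$ be a finite union of unit cubes and $\varphi$ a $1$-Lipschitz function. The embedding $H^2\subset H^1$ is compact on each cube. Hence for every $\eps>0$ there is a $\Pi$ with
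\begin{equation}\label{e:pin}
\|e^\varphi\phi\|_{H^1(Y)}\le\eps\big(\|e^\varphi\phi\|_{Y^1}+\|e^\varphi\Delta\phi\|_{Y^1}\big)+|\Pi\phi|,\qquad\rank\Pi\le C_\eps|Y| .
\end{equation}
\end{rem}

We use the following result from \cite[Lemma 3.15]{BK05}, in the rescaled form of \cite[\S3]{BK13}.

\begin{prp}[\cite{BK05}]\label{p:carleman}
There is $C_d$ such that for every $\rho>0$ there is a function $W$ on $B(0,\rho)$ with $|x|/(C_d\rho)\le W(x)\le|x|/\rho$ and
\[
\alpha^3\int W^{-1-2\alpha}g^2\le C_d\,\rho^4\int W^{2-2\alpha}(\Delta g)^2
\]
for all $\alpha\ge C_d$ and all $g\in H^2$ with compact support in $B(0,\rho)\setminus\{0\}$.
\end{prp}

Let $|V|\le M$ and $0<r\le1$. Apply the proposition to $\phi$ times a cutoff which equals one for $r/2\le|x|\le\rho/2$ and is supported in $r/4\le|x|\le3\rho/4$. For $\alpha\ge C\rho^{4/3}$ the potential is absorbed by the left side. We obtain, with $C=C(d,M,r)\ge2$ and for all $L\ge1$, $\rho\ge CL$, $\alpha\ge C\rho^{4/3}$,
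\begin{equation}\label{e:uc}
\|\phi\|_{B(y,L)}\le(CL)^\alpha\big(\|\phi\|_{B(y,r)}+\|(-\Delta+V)\phi\|_{B(y,\rho)}\big)+(CL/\rho)^\alpha\|\phi\|_{B(y,\rho)} .
\end{equation}

The main work is contained in the next three propositions. The first is set on a torus of large integer side length. Let $\Gamma$ be a set of lattice sites which meets every ball of radius $M$, such that the $u_k$, $k\in\Gamma$, have disjoint supports. Consider
\[
H=-\Delta+V,\qquad V=V_0+\sum_{k\in\Gamma}\omega_ku_k .
\]
Here $V_0$ is non-random with $|V_0|\le M$, and the $\omega_k\in[-M,M]$ are independent with densities bounded by $M\ge1$. The energy is included in $V_0$. Let $\cN(A)$ be the number of eigenvalues $\le0$ of an operator $A$. For $w\ge0$ put
\[
\xi(w):=\cN(H-w)-\cN(H+w).
\]
Fix $M'=M+3M\|u\|_\infty+1$. Let $n(X)$ be the maximal dimension of a space of $H^2$-functions with
\[
H\phi=0\ \text{ outside }X,\qquad\int|\nabla\phi|^2+\int_{X^c}V\phi^2\le M'\int_X\phi^2 .
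\]
This number is finite, increases with $X$, and does not depend on the values of $V$ in $X$.

\begin{prp}\label{p:shift}
There are $C,\lambda_0>0$, depending only on $d,u,M$, such that the following holds with $h(\lambda)=C|\log\lambda|^{-1/3}$, $h(0)=0$.
\begin{enumerate}[(a)]
\item If $w=\sum_xw_x\chi_x$ with $0\le w_x\le\lambda_0$, then $\EE\xi(w)\le\sum_xh(w_x)$.
\item $\EE n(X)\le C|X|$ for every cube $X$ of side length at least one.
\end{enumerate}
\end{prp}

We return to $H_\omega$. Let $\Gamma=m\ZZ^d$, with $m$ so large that the $u_k$, $k\in\Gamma$, have disjoint supports. A \emph{pattern} consists of a cell $Q=[-\frac12,R-\frac12]^d$ with $R\in m\NN$ and two intervals $J,J'$ of positive probability. A configuration $\omega$ \emph{shows} the pattern if $\omega_k\in J$ for $k\in Q\cap\Gamma$ and $\omega_k\in J'$ for the other sites of $Q$. A pair $(\omega,\psi)$ is \emph{$\theta$-critical} at energy $E$ if $\omega$ shows the pattern and
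\[
\|\psi\|_{H^2(Q)}\le1,\qquad\|(H_\omega-E)\psi\|_Q\le\theta,\qquad\int|u_k|\psi^2\ge\theta,\qquad\Big|\int u_k\psi^2\Big|\le\theta^2,
\]
the last two whenever $\supp u_k\subset Q$. For a set $\cA$ of sites, $\cA^+$ denotes the $3$-neighbourhood of $\bigcup_{k\in\cA}\supp u_k$.

We call an energy $E_0$ \emph{rigid} if there are $c_0\in\,]0,1[$, $m$ and $J$ with the following property. For every $\eps>0$ one can find $Q$, $J'$, constants $C,\theta_0>0$, an open interval $I_0\ni E_0$, and a finite list of pairs $(\cA,\Pi)$ with
\begin{equation}\label{e:margin}
\cA\cup\cA^+\subset Q,\qquad\rank\Pi\le\#\cA-c_0|Q| ,
\end{equation}
such that for $E\in I_0$ and $\theta\le\theta_0$ the $\theta$-critical pairs split into Borel \emph{classes}, one for each $(\cA,\Pi)$, with this property: if $(\omega,\psi)$ and $(\omega',\psi')$ are in the same class and $\omega=\omega'$ outside $\cA$, then $\phi=\psi-\psi'$ satisfies
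\begin{equation}\label{e:rigid}
\|\phi\|_{\cA^+}\le\eps\|\phi\|_Q+C\big(|\Pi\phi|+\theta\big).
\end{equation}
The sites in $\cA$ are called \emph{active}. It is essential that $c_0$, $m$ and $J$ do not depend on $\eps$.

\begin{prp}\label{p:rigid}
\begin{enumerate}[(a)]
\item If $N_t(E_0)<1$ for some $t\in\supp f$, then $E_0$ is rigid.
\item Under the assumptions of Theorem \ref{t:all} every energy is rigid.
\end{enumerate}
\end{prp}

\begin{prp}\label{p:neutral}
Let $E_0$ be rigid. There are $\gamma\in\,]0,1]$, $s_0$ and an open interval $I_0\ni E_0$ such that for $E\in I_0$ and $s\ge s_0$ the following event has probability at most $\exp(-s^{6/5})$: there is $\psi\in H^2(\Lambda_s)$ with $\|(H_\omega-E)\psi\|_{\Lambda_s}\le e^{-s}$ and
\begin{equation}\label{e:witness}
\|\chi_0\psi\|=1,\quad\|\chi_k\psi\|\le e^{\gamma|k|}\ \ (k\in\Lambda_s),\quad\Big|\int u_k\psi^2\Big|\le e^{-s}\ \ (\supp u_k\subset\Lambda_s).
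\end{equation}
The same bound holds if one coupling constant is frozen at any point of $\supp f$.
\end{prp}

We prove the propositions in this order and then deduce the theorems. For a compact operator $K$ let $F(K,\Xi)$ be the number of singular values larger than $\Xi$. This is the least codimension of a subspace on which $\|Kg\|\le\Xi\|g\|$. The first lemma is deterministic.

\begin{lem}\label{l:cross}
In the setting of Proposition \ref{p:shift}, let $W$ be the sum of one or two different $u_k$, $k\in\Gamma$. Let $X=\supp W$, let $b'$ be the union of the corresponding $b_k$, and put $H_t=H+tW$.
\begin{enumerate}[(a)]
\item $\sum_{|t|\le2M}\dim\ker H_t\le2n(X)$.
\item Let $t_1,\dots,t_j\in[-2M,2M]$ have mutual distances at least $1/j$, and let the $H_{t_i}$ be invertible. Then $\sum_iF(1_{b'}H_{t_i}^{-1}1_{b'},\Xi)\le2n(X)$ for $\Xi\ge e^{Cj^3}$.
\end{enumerate}
\end{lem}

\begin{proof}
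We first show that solutions of $H_{t_i}\psi_i=g_i$ satisfy
\begin{equation}\label{e:vand}
\max_i\|\psi_i\|_{b'}\le e^{Cj^3}\Big(\Big\|\sum_i\psi_i\Big\|_X+\max_i\|g_i\|\Big).
\end{equation}
Put $a_r=\sum_it_i^r\psi_i$ for $0\le r\le j$. Then $\|Ha_r+Wa_{r+1}\|\le\bar g:=C^j\max_i\|g_i\|$. Let $0\le\eta\le1$ be a cutoff which equals one on $b'$ and is supported in the doubled balls, where $W\ge c$. Put $A_0=\|a_0\|_X$ and $A_r=\|\eta^{2r}a_r\|$ for $r\ge1$. For $1\le r<j$, Caccioppoli's inequality gives $\|\eta^{2r+1}\nabla a_r\|\le Cj(A_r+A_{r+1}+\bar g)$. Therefore
\[
cA_r^2\le\la\eta^{4r}a_r,Wa_r\ra\le|\la H(\eta^{4r}a_r),a_{r-1}\ra|+\bar gA_r\le Cj^2A_{r-1}(A_r+A_{r+1}+\bar g)+\bar gA_r .
\]
So $B_r=\max(\bar g,A_0,\dots,A_r)$ satisfies $B_r^2\le Cj^2B_{r-1}B_{r+1}$. The polynomial $\prod_i(t-t_i)$ expresses $a_j$ through $a_0,\dots,a_{j-1}$, whence $B_j\le C^jB_{j-1}$. It follows that $B_r\le(Cj^2)^jB_{r-1}$ for all $r$, and thus $B_{j-1}\le e^{Cj^3}B_0$. By Lagrange interpolation, $\psi_i$ is a combination of $a_0,\dots,a_{j-1}$ with coefficients bounded by $(Cj)^j$. This proves \eqref{e:vand}.

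For (b), let $g_i$ range over the spectral subspace of $1_{b'}H_{t_i}^{-1}1_{b'}$ for the eigenvalues of modulus larger than $\Xi$. Then $\|g_i\|\le\Xi^{-1}\|\psi_i\|_{b'}$. Split the resulting space of functions $\psi_i$ into two parts $\mathcal M_i^\pm$ on which $\pm\la\psi,W\psi\ra\ge0$. Take $\psi_i\in\mathcal M_i^+$ and put $\phi=\sum_i\psi_i$, $a=\max_i\|\psi_i\|_{b'}$. The identity
\[
(t_i-t_{i'})\la\psi_i,W\psi_{i'}\ra=\la g_i,\psi_{i'}\ra-\la\psi_i,g_{i'}\ra
\]
shows that for $t=-2M$
\[
\la\phi,H_t\phi\ra\le\sum_i(t-t_i)\la\psi_i,W\psi_i\ra+Cj^3\Xi^{-1}a^2\le Cj^3\Xi^{-1}a^2 .
\]
If the constant in (b) is large, \eqref{e:vand} implies that the sum of the $\mathcal M_i^+$ is direct and that $\la\phi,H_t\phi\ra\le\|\phi\|_X^2$ on it. Hence $\sum_i\dim\mathcal M_i^+\le n(X)$. The spaces $\mathcal M_i^-$ are treated in the same way with $t=2M$.

For (a), repeat the argument with $g_i=0$ and finitely many distinct $t_i$. Now \eqref{e:vand} holds with some finite constant, and $a=0$ implies $\psi_i=0$ by unique continuation.
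\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shift}]
By Lemma \ref{l:cross}(a), $G=H^{-1}$ exists almost surely. Write $F_Y(\Xi)=F(1_YG1_Y,\Xi)$. We claim that for $\Xi\ge1$
\begin{equation}\label{e:nF}
n(X)\le F_{X^1}(\Xi)+C\Xi^d|X^1| .
\end{equation}
Let $\phi$ range over a space as in the definition of $n(X)$, so that $\la\phi,H\phi\ra\le2M'\|\phi\|_X^2$. Put $g=H\phi$ and $v=(1-\Delta)^{-1}g$. Let $\eta$ be a cutoff which equals one on $X^{1/3}$ and is supported in $X^{2/3}$. Then $H(\eta v)=g+r$, where $r$ is supported in $X^1$ and $\|r\|\le C\|v\|_{X^1}$. Thus $\phi=\eta v-Gr$ and
\[
\la\phi,H\phi\ra=\la\eta v,H\eta v\ra-2\la\eta v,r\ra+\la r,Gr\ra .
\]
On a subspace of codimension at most $F_{X^1}(\Xi)$ we have $\|Gr\|_{X^1}\le\Xi\|r\|$, and therefore $\|\eta v\|_{H^1}\le C\Xi\|v\|_{X^1}$. Moreover, $\|v\|_{H^1}^2=\la g,\eta v\ra\le\|v\|_{H^1}\|\eta v\|_{H^1}$. So $\|v\|_{H^1}\le C\Xi\|v\|_{X^1}$ on this subspace. By Poincar\'e's inequality on cubes of side length $c/\Xi$, its dimension is at most $C\Xi^d|X^1|$. This proves \eqref{e:nF}.

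Let $\bar n$ be the maximum of $\EE n(\supp u_k\cup\supp u_{k'})$ over $k,k'\in\Gamma$. In Lemma \ref{l:cross}(b), average over arithmetic progressions with step $4M/j$. This gives
\[
\int_{-2M}^{2M}F(1_{b'}H_t^{-1}1_{b'},\Xi)\,dt\le8M\,n(X)/j .
\]
The densities are bounded, and $n(X)$ does not depend on $\omega_k,\omega_{k'}$. Hence for large $\Xi$
\begin{equation}\label{e:pair}
\EE F(1_{b_k}G1_{b_{k'}},\Xi)\le\EE F_{b_k\cup b_{k'}}(\Xi)\le C\bar n\,(\log\Xi)^{-1/3}.
\end{equation}

Next we pass from the balls $b_k$ to other sets. Apply \eqref{e:uc} at the centres of the $b_k$, with $L$ fixed and $\rho=2CL$, and sum the squares. We find constants $a,r_0$ such that for every set $Y$ and all small $\delta$
\[
\|\phi\|_Y\le\delta^{-a}\big(\|\phi\|_{b(Y^{r_0})}+\|H\phi\|\big)+\delta\|\phi\|_{Y^{r_0}} .
\]
Here $b(Y)$ is the union of the $b_k\subset Y$, $k\in\Gamma$. Take $\delta=\Xi^{-2\vartheta}$ with $\vartheta=1/(8a)$. For every operator $Z$ with $\|Z\|\le1$ and large $\Xi$ we get
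\[
F(1_YGZ,\Xi)\le F(1_{b(Y^{r_0})}GZ,\Xi^{1/2})+F(1_{Y^{r_0}}GZ,\Xi^{1+\vartheta}).
\]
Suppose that $Y$ lies in two balls of fixed radius, and iterate this inequality. The last term vanishes once the threshold exceeds $\|G\|$. In step $i$ there occur $O(i^d)$ balls $b_k$, so
\[
F(1_YGZ,\Xi)\le\sum_{i\ge0}\ \sum_{b_k\subset Y^{(i+1)r_0}}F\big(1_{b_k}GZ,\Xi^{(1+\vartheta)^i/3}\big).
\]
We use this with $Z=1_Y$, and then once more for the adjoint of each term. By \eqref{e:pair},
\begin{equation}\label{e:FY}
\EE F_Y(\Xi)\le C\bar n\sum_{i,i'\ge1}(ii')^d\big((1+\vartheta)^{i+i'}\log\Xi\big)^{-1/3}\le C\bar n\,(\log\Xi)^{-1/3}.
\end{equation}
Together with \eqref{e:nF} this gives $\bar n\le C\bar n(\log\Xi)^{-1/3}+C\Xi^d$. Choosing $\Xi$ large, we conclude $\bar n\le C$.

By the Birman--Schwinger principle, $F_Y(1/\lambda)\le\xi(\lambda1_Y)\le F_Y(1/(2\lambda))$. So \eqref{e:FY} yields $\EE\xi(\lambda\chi_x)\le h(\lambda)$, uniformly in $V_0$. To obtain (a), pass from $H+w$ to $H-w$ by changing the sign of $w$ on one unit cube at a time, and apply this bound with $M+1$ in place of $M$. Part (b) follows from (a) and \eqref{e:nF} with $\Xi=1/\lambda_0$.
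\end{proof}

Both parts of Proposition \ref{p:rigid} start from the same identities. For two $\theta$-critical pairs with $\omega=\omega'$ outside $\cA$, put $\bar H=H_{(\omega+\omega')/2}-E$, $\bar\psi=(\psi+\psi')/2$ and $\phi=\psi-\psi'$. Then
\begin{equation}\label{e:mid}
\Big\|\bar H\phi-\sum_{k\in\cA}(\omega_k'-\omega_k)u_k\bar\psi\Big\|_Q\le2\theta,\qquad|\la u_k\bar\psi,\phi\ra|\le\theta^2\quad(k\in\cA).
\end{equation}
Let $\eta_Q$ be a cutoff with bounded derivatives. It is supported in the part of $Q$ which has distance at least $2d$ from $\partial Q$ and is not influenced by sites outside $Q$, and it equals one except within a bounded distance of $\partial Q$. Let $Y_Q$ be the union of the unit cubes which meet $\supp\nabla\eta_Q$. Active sites will be chosen so far from $\partial Q$ that $\eta_Q=1$ on $\cA^+$ and $\cA^+\cap Y_Q^1=\emptyset$. This excludes $O(R^{d-1})$ sites. By \eqref{e:pin}, for every $\eps'>0$ there is a $\Pi_Q$ with
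\begin{equation}\label{e:layer}
\|\phi\|_{H^1(Y_Q)}\le\eps'(\|\phi\|_Q+\theta)+|\Pi_Q\phi|,\qquad\rank\Pi_Q\le C_{\eps'}R^{d-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:rigid}(a)]
Choose $\delta,c_0>0$ with $N_t(E_0+3\delta)\le1-2c_0$. Let $I_0=\,]E_0-\delta,E_0+\delta[$. Let $J=J'$ be an interval around $t$ which is so short that coupling constants in $J$ change the periodic potential by at most $\delta$. There is only one class, and all sites permitted above are active.

By Dirichlet bracketing, the periodic operator on $Q$ has at most $(1-2c_0)|Q|$ Dirichlet eigenvalues $\le E_0+3\delta$. Let $\Pi_D$ be the projection onto their eigenspaces and put $v=\eta_Q\phi$. By \eqref{e:mid},
\[
\delta\|v\|^2-C|\Pi_Dv|^2\le\la v,\bar Hv\ra=\la\eta_Q^2\phi,\bar H\phi\ra+\|\phi\nabla\eta_Q\|^2\le C|Q|\theta^2+2\theta\|v\|+C\|\phi\|_{Y_Q}^2 ,
\]
with $C$ independent of $R$. Now \eqref{e:layer} gives \eqref{e:rigid} if $\eps'$ is small. Condition \eqref{e:margin} holds if $R$ is large.
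\end{proof}

For part (b) we need three lemmas. In them $V_\per=0$, $u$ has a definite rim, $E_0>0$, and $T_t=-\Delta+tu-E_0$. The function $\varrho$ is convex, so it is locally bounded on $U$. It is also bounded below by a positive constant. Put
\[
\cH=L^2(U,\varrho^{-1}dx),\qquad\cS_t=\{\psi\in\cH\mid T_t\psi=0\text{ in }U\}.
\]
By \eqref{e:rim}, multiplication by $u$ maps $\cH$ boundedly into $L^2(U,\varrho\,dx)\subset L^2(U)$, and
\begin{equation}\label{e:garding}
\|\psi\|_\cH^2\le C\int u\psi^2+C'\|\psi\|_{U_0}^2 .
\end{equation}
We call $z\in L^2(U)$ \emph{non-radiating at $t$} if $z=T_tw$ for some $w\in H^2(\RR^d)$ which vanishes outside $U$.

\begin{lem}\label{l:radiate}
For all $t$ outside a discrete set, there is no $\psi\in\cS_t\setminus\{0\}$ such that $u\psi$ is non-radiating at $t$.
\end{lem}

\begin{proof}
Let $w\in H^2(\RR^d)$ vanish outside $U$. The Fourier transform and Poincar\'e's inequality give
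\[
\|e^{\zeta\cdot x}\Delta w\|\ge2\|\zeta\cdot\nabla(e^{\zeta\cdot x}w)\|\ge c|\zeta|\,\|e^{\zeta\cdot x}w\| .
\]
Hence $\|e^{\zeta\cdot x}w\|\le C_t\|e^{\zeta\cdot x}T_tw\|$ for large $\zeta$, and then for all $\zeta\in\RR^d$. Integration against $\mu$ yields
\begin{equation}\label{e:horm}
\|w\|_{L^2(\varrho)}\le C_t\|T_tw\|_{L^2(\varrho)} .
\end{equation}
Let $\mathcal W$ be the Hilbert space of such $w$ with $\Delta w\in L^2(\varrho)$. By \eqref{e:horm}, the operator $\varrho T_t\colon\mathcal W\to\cH$ is bounded and bounded below. Functions with compact support in $U$ are dense in $\mathcal W$. To see this, place the origin in $U$ and use $w(x/r)$ with $r\uparrow1$; by convexity $\varrho(rx)\le\varrho(x)+\varrho(0)\le C\varrho(x)$. Therefore $\cS_t$ is the orthogonal complement of $\varrho T_t\mathcal W$, and the orthogonal projection $p_t$ onto $\cS_t$ is real analytic in $t$.

If $u\psi=T_tw$ is non-radiating, then $w\in\mathcal W$ by \eqref{e:horm}. So $\psi\in\cS_t$ lies in the kernel of
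\[
B_t=p_t\,u\varrho\,p_t+1-p_t .
\]
The operator $1_{U_0}p_t$ is compact by interior regularity. By \eqref{e:rim}, $B_t$ is thus a compact perturbation of an invertible operator. In view of the analytic Fredholm theorem, it suffices to find one $t$ for which $B_t$ is injective.

Let $A_t$ be the Dirichlet realisation of $T_t$ on a cube containing $\overline U$, chosen such that $A_0$ is invertible. We claim that $\|A_t^{-1}\|\le t^C$ for a sequence $t\to\infty$. Suppose that $A_0$ has $j-1$ eigenvalues $\le1$. Let $\tau$ be large and $\delta=\tau^{-4j-d-2}$. Call $t\in[\tau,2\tau]$ exceptional if $A_t$ has a normalised eigenfunction $v$ with eigenvalue in $[-\delta^2,\delta^2]$ and $\la v,uv\ra\ge-\delta$.

Assume that $t_1,\dots,t_j$ are exceptional and have mutual distances at least one. Then $|\la v_i,uv_{i'}\ra|\le2\delta^2$ for $i\ne i'$. So $\phi=\sum_ic_iv_i$ with $\sum_ic_i^2=1$ satisfies $\la\phi,A_0\phi\ra\le C\tau\delta$. On the other hand, $A_0^{-1}uv_i=-v_i/t_i+O(\delta^2)$. Applying the bounded operators $\prod_{i'\ne i}(A_0^{-1}u+1/t_{i'})$ to $\phi$, we get $\|\phi\|\ge c\tau^{-2j}$. Thus $A_0\le1$ on a space of dimension $j$, a contradiction.

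Hence $[\tau,2\tau]$ contains a unit interval without exceptional points. There every eigenvalue crosses $[-\delta^2,\delta^2]$ downwards with speed at least $\delta$, so it spends a time at most $2\delta$ in this window. Only $O(\tau^{d/2})$ eigenvalues can enter the window. So $\|A_t^{-1}\|\le\delta^{-2}$ for some $t$ in the interval, which proves the claim.

Now let $\eta\in C_c^\infty(U)$ equal one near $U_0$, and let $\psi\in\cS_t$ with $t$ large. Near $\supp\nabla\eta$ we have $tu-E_0\ge ct$. Repeated use of Caccioppoli's inequality gives $\|A_t(\eta\psi)\|\le C_nt^{-n}\|\psi\|_\cH$ for every $n$. Along the sequence above, $\|\psi\|_{U_0}=o(1)\|\psi\|_\cH$. By \eqref{e:garding}, $B_t$ is then positive definite.
\end{proof}

For $0<|\zeta|\le1$ consider Faddeev's symbol
\[
\sigma_\zeta(p)=\big(|p|^2+2i\zeta\cdot p-|\zeta|^2-E_0\big)^{-1}.
\]
The Fourier multiplier $\sigma_\zeta(D)$ inverts $e^{\zeta\cdot x}(-\Delta-E_0)e^{-\zeta\cdot x}$ on compactly supported functions. The denominator vanishes transversally on a set of codimension two. So $\sigma_\zeta$ is \emph{locally integrable}, in contrast to $(|p|^2-E_0)^{-1}$. On $L^2(U)$ define
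\[
K^\zeta=1_Ue^{-\zeta\cdot x}\sigma_\zeta(D)e^{\zeta\cdot x}1_U,\qquad q_t^\zeta(z)=\big\la z,K^\zeta(1+tuK^\zeta)^{-1}z\big\ra .
\]
The operator $K^\zeta$ is real, and its transpose is $K^{-\zeta}$. Hence $q_t^{-\zeta}=q_t^\zeta$.

\begin{lem}\label{l:twist}
The $K^\zeta$ are compact and uniformly bounded. There is $t_0>0$ with $t_0\|u\|_\infty\|K^\zeta\|\le\frac12$ and the following property. If $|t|\le t_0$ and $q_t^\zeta(z)=0$ for all $0<|\zeta|\le1$, then $z$ is non-radiating at $t$.
\end{lem}

\begin{proof}
Write $\zeta=\tau e$ with $|e|=1$, and $x_1=x\cdot e$. For a momentum $p'\perp e$ put $\nu^2=|p'|^2-E_0$, and integrate over $p\cdot e$ by residues. The resulting kernel in $x_1$ is $e^{-\nu|x_1|}/(2\nu)$ if $\nu>\tau$, and $1_{x_1<0}\sinh(\nu x_1)/\nu$ if $\nu^2<\tau^2$. For $\nu>0$ the second expression equals the first minus $e^{-\nu x_1}/(2\nu)$. Therefore
\[
K^{\tau e}=K_e-\int_0^\tau L_{e,\nu}\,d\nu,\qquad K_e=K^0+\mathcal F^*m_e\mathcal F .
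\]
Here $K^0$ belongs to the principal value of $(|p|^2-E_0)^{-1}$, and $\mathcal Fg$ is the restriction of $\hat g$ to the sphere $\mathbb S=\{|p|^2=E_0\}$. The function $m_e$ is a constant multiple of $\operatorname{sgn}(p\cdot e)$. Finally, $L_{e,\nu}$ is convolution with
\[
c_d\,(E_0+\nu^2)^{(d-3)/2}\int_{|e'|=1,\ e'\perp e}\exp\big(i\sqrt{E_0+\nu^2}\,e'\cdot x-\nu x_1\big)\,de',\qquad c_d>0 .
\]
This gives compactness and the uniform bound.

Put $g_e=(1+tuK_e)^{-1}z$ and $g=(1+tuK^0)^{-1}z$. Differentiating $q_t^{\tau e}(z)=0$ and letting $\tau\downarrow0$, we find
\[
\int_{\mathbb S\cap e^\perp}\overline{\hat g_{-e}}\;\hat g_e=0 .
\]
The resolvent identity gives $\sup_{\mathbb S}|\hat g_{\pm e}-\hat g|\le C|t|\,\|\mathcal Fg\|_{L^2(\mathbb S)}$. Averaging over $e$, we obtain $\|\mathcal Fg\|^2\le C|t|\,\|\mathcal Fg\|^2$. So $\mathcal Fg=0$ if $t_0$ is small. Then the outgoing solution $w$ of $(-\Delta-E_0)w=g$ equals $K^0g$ on $U$ and has zero far field. By Rellich's theorem and analyticity it vanishes on the connected set $\RR^d\setminus\overline U$. Finally, $T_tw=g+tuK^0g=z$.
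\end{proof}

The next lemma shows that widely separated scatterers decouple, up to a rank which is small compared with their number.

\begin{lem}\label{l:dilute}
Fix $\zeta$, an interval $J\subset[-t_0,t_0]$, and a bounded set $\cO\subset L^2(U)$ such that $|q_t^\zeta(z)|\ge c>0$ for $t\in J$ and $z\in\cO$. For every $\kappa>0$ and all large $m$ there are $C$ and $\Gamma'\subset\Gamma=m\ZZ^d$ with the following properties. For every large cell $Q$ we have $\#(Q\cap\Gamma\setminus\Gamma')\le\kappa m^{-d}|Q|$, and there is $\Pi$ with $\rank\Pi\le\kappa m^{-d}|Q|$ such that
\[
\|v\|\le C\,\mathcal R+|\Pi v|,\qquad\mathcal R^2:=\|r_0\|^2+\sum_{k\in\cA}\la z_k,v\ra^2 .
\]
This holds whenever $v\in H^2(\RR^d)$ is supported in $Q$ and
\[
\Big(-\Delta-E_0+\sum_{k\in\Gamma}t_ku_k\Big)v=\sum_{k\in\cA}y_kz_k+r_0
\]
with $\cA\subset Q\cap\Gamma'$, $t_k\in J$, $y_k\in\RR$ and $z_k(\cdot+k)\in\cO$.
\end{lem}

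\begin{proof}
\emph{One scatterer.} Suppose that $v=K^{\pm\zeta}g+h$ and $g=-tuv+yz+r$ on $U$. Then $\la z,v\ra=y\,q_t^\zeta(z)+O(\|h\|+\|r\|)$, and so
\begin{equation}\label{e:one}
\|g\|\le C_1\big(\|h\|+\|r\|+|\la z,v\ra|\big).
\end{equation}
If $y=0$, the last term can be omitted. The constant $C_1$ does not depend on $m$.

\emph{Interaction of scatterers.} Let $\sigma=\sigma_{\pm\zeta}$ and $\delta>0$. Write $\sigma=\sigma_1+\sigma_2+\sigma_3$ with $\sigma_1\in C_c^\infty$, $\|\sigma_2\|_1\le\delta^2$ and $\|\sigma_3\|_\infty\le\delta$. The kernel of $\sigma_1(D)$ decays rapidly. For every bounded set $\Omega$, the trace norm of $1_\Omega\sigma_2(D)1_\Omega$ is at most $\delta^2|\Omega|$. Hence, for large $m$ and every finite $X\subset\Gamma$,
\begin{equation}\label{e:off}
\sum_{k\ne k'\in X}1_{U+k}\,\sigma(D)\,1_{U+k'}=(\text{norm}\le C\delta)+(\text{rank}\le C\delta\,\#X).
\end{equation}
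Splitting $\sigma$ into a bounded part and a part of small $L^1$-norm, we get similarly
\begin{equation}\label{e:bulk}
1_\Omega\sigma(D)1_\Omega=(\text{norm}\le C_2)+(\text{rank}\le\delta m^{-d}|\Omega|),\qquad C_2=C_2(\delta,m).
\end{equation}
We fix $\delta$ much smaller than $\kappa$ and $1/C_1$, and then $m$.

\emph{A bounded weight.} Write $\zeta=\tau e$ and put $\varphi(x)=\tau\dist(x\cdot e,2\ell\ZZ)$, with $\ell$ to be chosen. The hyperplanes $x\cdot e\in\ell\ZZ$ cut $\RR^d$ into slabs $\Sigma$, on each of which $\nabla\varphi=\pm\zeta$. Let $Y$ be the union of the unit cubes in $Q$ which come within distance one of a hyperplane. Let $\Gamma'$ consist of the $k\in\Gamma$ for which $U+k$ has distance at least $d+3$ from all hyperplanes. For each slab take a cutoff $\eta_\Sigma$ which is supported in $\Sigma$ and equals one at distance $\ge1$ from $\partial\Sigma$.

Fix a slab, and put $\tilde v=e^\varphi\eta_\Sigma v$ and $\tilde g=e^\varphi(-\Delta-E_0)(\eta_\Sigma v)$. Then $\tilde v=\sigma(D)\tilde g$. Let $X$ be the set of $k\in\Gamma$ for which $U+k$ meets $\Sigma\cap Q$. Split $\tilde g=\sum_{k\in X}g_k+r$ with $g_k=1_{U+k}\tilde g$. Both parts are linear functions of $v$ which do not depend on $\cA,t_k,y_k,z_k$. Let
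\[
\mathcal R_\Sigma^2=\|e^\varphi v\|_{H^1(Y\cap\Sigma)}^2+\|e^\varphi r_0\|_\Sigma^2+\sum_{k\in\cA\cap X}e^{2\varphi(k)}\la z_k,v\ra^2 .
\]
The equation for $v$ shows that $\|r\|\le C\mathcal R_\Sigma$. On each $U+k$ the weight is a constant multiple of $e^{\pm\zeta\cdot(x-k)}$. After removing it we can apply \eqref{e:one}, with $h$ coming from $\sigma(D)(\tilde g-g_k)$. We sum the squares over $k$. The norm part of \eqref{e:off} is absorbed by the left side, and \eqref{e:bulk} controls the contribution of $r$. A second use of \eqref{e:bulk} gives
\[
\|\tilde v\|\le C_3\mathcal R_\Sigma+|\Pi_\Sigma v| .
\]
Here $C_3$ is independent of $\ell$ and $Q$, and $\Pi_\Sigma$ collects the finite rank parts. Thus $\sum_\Sigma\rank\Pi_\Sigma\le C\delta m^{-d}|Q|$ for large $\ell$ and $Q$. Summing the squares over the slabs, we obtain
\[
\|e^\varphi v\|\le C_4\big(\|e^\varphi v\|_{H^1(Y)}+e^\ell\mathcal R\big)+|\Pi'v| ,
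\]
with $C_4$ independent of $\ell$ and $Q$. On $Y^1$ we have $|\Delta v|\le C|v|+|r_0|$. So the first term is absorbed by means of \eqref{e:pin}, at the price of an additional rank $C|Y|\le C'|Q|/\ell$. Finally we take $\ell$ so large that this rank, and the number of sites in $Q\cap\Gamma\setminus\Gamma'$, are at most $\kappa m^{-d}|Q|/2$ for large $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rigid}(b)]
Energies $E_0\le0$ are covered by (a) with $t=0$. Let $E_0>0$. Every neighbourhood of $0$ contains uncountably many points of $\supp f$. So we can choose $t_*\in\supp f$ with $|t_*|<t_0$ outside the discrete set of Lemma \ref{l:radiate}.

For a $\theta$-critical pair and a site $k\in\Gamma$ far from $\partial Q$, put
\[
a_k=\|\psi(\cdot+k)\|_\cH\ge c\sqrt\theta,\qquad\psi_k=\psi(\cdot+k)/a_k .
\]
By \eqref{e:garding}, $\|\psi_k\|_{U_0}\ge c_1>0$ if $\theta$ is small. Consider a sequence of such functions $\psi_k$ along which $\theta\to0$, $E\to E_0$, and $J$ and $J'$ shrink to $t_*$ and $0$. A subsequence converges weakly in $\cH$ and, by interior regularity, strongly on $U_0$. Its limit lies in the weakly compact set
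\[
\mathcal K=\{\psi\in\cS_{t_*}\mid\|\psi\|_\cH\le1,\ \|\psi\|_{U_0}\ge c_1\}.
\]
By Lemmas \ref{l:radiate} and \ref{l:twist}, for each $\psi\in\mathcal K$ there is a $\zeta$ with $q_{t_*}^\zeta(u\psi)\ne0$. Fix a closed ball in $L^2(U)$ which contains all $u\psi$ with $\|\psi\|_\cH\le1$. Since $K^\zeta$ is compact, $q_{t_*}^\zeta$ is weakly continuous on this ball. Hence $u\mathcal K$ is covered by finitely many convex, relatively weakly open subsets $\cO_1,\dots,\cO_j$ of the ball, with $|q_{t_*}^{\zeta_i}|\ge2c>0$ on $\cO_i$.

We can therefore fix a short interval $J$ around $t_*$ with two properties. First, $|q_t^{\zeta_i}|\ge c$ on $\cO_i$ for $t\in J$. Second, every $u\psi_k$ lies in some $\cO_i$ as soon as $J'\ni0$, $I_0$ and $\theta_0$ are small. Neither $j$ nor $J$ depends on $m$.

Apply Lemma \ref{l:dilute} to each $(\zeta_i,\cO_i)$, with $\kappa=1/(8j)$ and a common $m$, and put $c_0=m^{-d}/(4j)$. If $Q$ is large, then for every critical pair there are $i$ and a set $\cA\subset\Gamma_i'$ of at least $2c_0|Q|$ sites far from $\partial Q$ such that $u\psi_k\in\cO_i$ for all $k\in\cA$. The first such $(i,\cA)$, in some fixed order, defines the class of the pair.

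Take two pairs of the same class and put $z_k=2u_k\bar\psi/(a_k+a_k')$. By convexity $z_k(\cdot+k)\in\cO_i$. By \eqref{e:mid}, the function $v=\eta_Q\phi$ satisfies the equation of Lemma \ref{l:dilute} with $|\la z_k,v\ra|\le C\theta$ and
\[
\|r_0\|\le C\|\phi\|_{H^1(Y_Q)}+C(|J'|+|I_0|)\|\phi\|_Q+2\theta .
\]
These constants, and the one in the lemma, are independent of $Q$. Given $\eps$, we choose $J'$, $I_0$ and the $\eps'$ in \eqref{e:layer} small, and obtain \eqref{e:rigid}. For large $R$ the total rank is at most $c_0|Q|$, so \eqref{e:margin} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:neutral}]
\emph{Choice of the parameters.} Take $c_0,m,J$ from the definition of rigidity. Condition on the $\omega_k$ with $k\notin\Gamma$ and on the indicators $1_J(\omega_k)$ with $k\in\Gamma$. The $\omega_k$, $k\in\Gamma$, remain independent and have uniformly bounded densities. So Proposition \ref{p:shift} applies conditionally, with a function $h$ that does not depend on $Q$ or $J'$. Put
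\[
\beta=c_0/10,\qquad K=(2/\beta)^{25d},\qquad\kappa=\beta/(12\cdot3^dK).
\]
Choose a small $\lambda$ with $h(3\lambda)\le\kappa/3$. Let $\eps=\lambda/(4C_*)$, where $C_*$ is the constant in \eqref{e:absorb} below. It depends only on $d$ and on a bound for the potential and the energy. Rigidity now provides a pattern, of probability $p>0$. Choose $\lambda'\le\lambda$ with $h(2\lambda')\le\kappa p/3$. Then choose $\gamma$ and shrink $I_0$ so that $\gamma+|I_0|\le\lambda'/(4C_*)$, and so that
\[
e_\gamma(x):=\exp\big(-2\gamma\sqrt{1+|x|^2}\,\big)
\]
varies at most by a factor $2$ on a cell. Constants $C,c$ may depend on all these parameters, but not on $s$, which is large.

\emph{Good boxes.} Tile $\RR^d$ by translates of $Q$. Let $w=\lambda+\lambda'$ on the cells where $\omega$ shows the pattern, and $w=\lambda'$ elsewhere. For a cube $S'$ made of cells let $A^N,A^D$ be the Neumann and Dirichlet restrictions of $H_\omega-E_0$, and put
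\[
\xi_{S'}=\cN(A^N-w)-\cN(A^D+w).
\]
For uniformly bounded potentials one has $\cN(A^N)\le\cN(A^D-\lambda')+o(|S'|)$. This follows from the IMS formula, with a boundary layer whose width is the square root of the side length. Periodic boundary conditions lie between the other two. Hence $\xi_{S'}\le\xi(w+\lambda')+o(|S'|)$, where $\xi$ refers to $S'$ as a torus. We apply Proposition \ref{p:shift}(a), including the sites near $\partial S'$ in $V_0$. For a large $S'$, which we fix, this gives $\EE\xi_{S'}\le\kappa p|S'|$.

Tile $\RR^d$ by much larger boxes $S$, made of translates of $S'$. Call $S$ \emph{good} if $\sum_{S'\subset S}\xi_{S'}\le2\kappa p|S|$ and the cells showing the pattern fill a volume at least $p|S|/2$. In any case the sum is at most $C_0|S|$, with $C_0\ge1$. Boxes influenced by the frozen coupling constant, if there is one, are declared bad. For the other boxes, the probability of being bad tends to zero as $|S|\to\infty$, by the law of large numbers. Boxes which do not touch are independent.

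Call a set of boxes an \emph{animal} if its union is connected and contains $\Lambda_0$. There are at most $C_d^n$ animals of $n$ boxes. So we can fix $S$ such that, outside an event of probability $Ce^{-s^{5/4}}$, every animal of at least $s^{5/4}$ boxes contains at most a fraction $\kappa p/C_0$ of bad boxes. We discard this event.

\emph{The region where $\psi$ is not small.} Let $\psi$ be as in the proposition. Let $D(\tau)$ be the largest animal of boxes with $\|e_\gamma\psi\|_S\ge e^{-\tau}$, for $s^{0.9}\le\tau\le s^{0.95}$. By \eqref{e:witness} it lies within distance $Cs^{0.95}$ of the origin. Apply \eqref{e:uc} with $L=2s^{0.63}$, $\rho=2CL$ and $\alpha$ of order $L^{4/3}$. This gives $\|\psi\|_{B(y,1)}\ge\exp(-Cs^{0.84}\log s)$ for $|y|\le s^{0.63}$. Since $d\ge2$, it follows that
\[
s^{5/4}\le\#D(\tau)\le s^d .
\]
Let $\tau$ run through a geometric progression with ratio $2/\beta$. In some step $\#D(\tau)$ grows at most by the factor $K$. We thus find a number $\theta$, taking one of $O(\log s)$ values and satisfying $e^{-s^{0.95}}\le\theta\le e^{-s^{0.9}}$, such that
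\[
D_1=D(\beta|\log\theta|),\qquad D_2=D(2|\log\theta|),\qquad\#D_2\le K\,\#D_1 .
\]
Let $D$ be the union of $D_2$ and the adjacent boxes. \emph{Select} the cells which show the pattern and lie in good boxes of $D_1$. Their total volume $\mathcal V$ is at least $p|S|\,\#D_1/4$. Let $A$ be the Dirichlet restriction of $H_\omega-E_0$ to $D$. By Dirichlet--Neumann bracketing,
\begin{equation}\label{e:rankD}
\cN(A-w)-\cN(A+w)\le3\kappa p|D|\le\beta\mathcal V .
\end{equation}

For a selected cell $Q$ with centre $x_Q$ put $\psi_Q=c\,e_\gamma(x_Q)\psi$, with $c$ so small that $\|\psi_Q\|_{H^2(Q)}\le1$. Use \eqref{e:uc} with $L=\operatorname{diam}S$, $\rho=(CL)^2$, and $(CL)^{-\alpha}$ a small multiple of $\theta^\beta$. For every fixed $r$ we obtain
\begin{equation}\label{e:amp}
\|\psi_Q\|_{B(y,r)}\ge c\,\theta^{2\beta}\ge\theta^{3\beta},\qquad y\in Q .
\end{equation}
Hence $(\omega,\psi_Q)$ is $\theta$-critical, up to a translation. The \emph{type} of $(\omega,\psi)$ consists of $\theta$, $D_1$, $D_2$, the selected cells, and their classes. There are at most $C^n\log s$ types with $\#D_1=n$. The $\omega$ which admit a given type form an analytic, hence measurable, set. We shall show that its probability is at most
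\begin{equation}\label{e:type}
(C\theta^\beta)^{\mathcal V}.
\end{equation}
Since $\mathcal V\ge cn$, summation over all types with $n\ge s^{5/4}$ then completes the proof.

\emph{Counting dimensions.} Fix a type. Let $\cA$ be the set of all active sites of the selected cells, and fix the coupling constants outside $\cA$. Choose one configuration of this type in the resulting slice, and use it to define $A$ and $w$. By \eqref{e:rankD}, the operator $w^{-1/2}Aw^{-1/2}$ has at most $\beta\mathcal V$ eigenvalues in $]-1,1[$. If $\Pi_0$ projects onto their eigenspaces, then
\begin{equation}\label{e:global}
\|w^{1/2}v\|\le\|w^{-1/2}Av\|+|\Pi_0w^{1/2}v| .
\end{equation}
Let $\eta$ be a cutoff with bounded derivatives. It vanishes within distance one of the active supports and outside $D_2^2$. It equals one on $D_2^1$, except within distance two of the active supports.

To each $(\omega,\psi)$ in the slice associate the vector formed by $\Pi_0w^{1/2}\eta e_\gamma\psi$ and the vectors $\Pi\psi_Q$ of the selected cells. Its entries are bounded by $C$. By \eqref{e:margin} their number is at most
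\[
n_0=\#\cA-(c_0-\beta)\mathcal V .
\]
Divide the range into at most $(C/\theta)^{n_0}$ cubes of side length $\theta$. Suppose that the vectors of $(\omega,\psi)$ and $(\omega',\psi')$ lie in the same cube. Put $\phi=\psi-\psi'$ and
\[
a_1=\|w^{1/2}e_\gamma\phi\|_D,\qquad a_2=\|e_\gamma\phi\|_{\cA^+} .
\]
We apply \eqref{e:global} to $v=\eta e_\gamma\phi$. All configurations of the slice have the same potential on $\supp\eta$. Apart from errors of size $e^{-s}$, the function $Av$ has three contributions, which we bound by Caccioppoli's inequality.
\begin{itemize}
\item The derivatives of $e_\gamma$, and the difference $E-E_0$, contribute at most a constant times $(\gamma+|I_0|)\|e_\gamma\phi\|_D$.
\item The derivatives of $\eta$ near the active sites contribute at most a constant times $a_2$. This part is supported where $w\ge\lambda$.
\item The derivatives of $\eta$ outside $D_2$ contribute $O(s^d\theta^2)$.
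\end{itemize}
Thus $a_1$ is at most a constant times $\lambda^{-1/2}a_2+(\gamma+|I_0|)a_1/\lambda'$, up to $O(s^d\theta)$. By \eqref{e:rigid}, $a_2$ is at most a constant times $\eps\lambda^{-1/2}a_1$, up to $O(s^d\theta)$. These constant factors do not depend on the pattern. Altogether,
\begin{equation}\label{e:absorb}
a_1\le C_*\Big(\frac\eps\lambda+\frac{\gamma+|I_0|}{\lambda'}\Big)a_1+Cs^d\theta\le\frac{a_1}2+Cs^d\theta .
\end{equation}
So $\|\psi_Q-\psi_Q'\|_Q\le Cs^d\theta$ for every selected cell.

It remains to recover the coupling constants. Let $x$ be the vector of the differences $\omega_k'-\omega_k$ at the active sites of $Q$, and put $W=\sum_kx_ku_k$. The translates $u_k$ are linearly independent and continuous outside a closed null set. By compactness of the unit sphere, $W$ has one sign and satisfies $|W|\ge c|x|$ on some ball $B(y,2r)\subset Q$, with $c,r$ independent of $x\neq0$. We have
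\[
W\psi_Q=(H_{\omega'}-E)(\psi_Q-\psi_Q')+O(\theta)\quad\text{in }L^2(Q).
\]
Test this with $\psi_Q$ times a non-negative cutoff in that ball. By \eqref{e:amp} we get $|x|\,\theta^{6\beta}\le Cs^d\theta$, and so $|x|\le\theta^{1-7\beta}$. Since $f$ is bounded and $\#\cA\le\mathcal V$, the conditional probability of the type is at most
\[
(C/\theta)^{n_0}\,\big(C\theta^{1-7\beta}\big)^{\#\cA}\le\big(C\theta^{c_0-8\beta}\big)^{\mathcal V}.
\]
This proves \eqref{e:type}.
\end{proof}

\begin{proof}[Completion of the proof of Theorems \ref{t:all} and \ref{t:band}]
By Proposition \ref{p:rigid} every $E_0\le E$ is rigid. The spectrum is uniformly bounded below. By compactness it suffices to treat $I\subset I_0$, with $I_0$, $\gamma$ and $s_0\in\NN$ as in Proposition \ref{p:neutral}. Since $\Tr P_\omega^l(I)\le C(2l+1)^d$, we may assume that $l$ is large.

Let $\cB_s(x)$ be the event that, for some energy in $I_0$, there is an exact solution on $x+\Lambda_s$ which satisfies \eqref{e:witness} with centre $x$. Let $\cB_{s,k}(x)$ be the event that this is true for some value $\omega_k\in\supp f$. It is independent of $\omega_k$. Moving the energy and $\omega_k$ by $e^{-Cs}$ turns an exact solution into an approximate one as in Proposition \ref{p:neutral}. A union bound over a net therefore gives
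\begin{equation}\label{e:prob}
\mathbb P(\cB_s(x))\le\mathbb P(\cB_{s,k}(x))\le\exp(Cs-s^{6/5}),\qquad s_0\le s\le l/2 .
\end{equation}
The union over $x$ of the events $\cB_{\lfloor l/2\rfloor}(x)$ thus contributes at most $Ce^{-l}$ to the expectation in \eqref{e:wegner}. From now on $\omega$ lies outside this union.

Let $\psi$ be a normalised eigenfunction of $H_\omega^l$ with eigenvalue in $I$. Call a site $x$ \emph{dominant} if $\|\chi_y\psi\|\le e^{\gamma|x-y|}\|\chi_x\psi\|$ for all $y$. For given $y$, a site which maximises $e^{-\gamma|x-y|}\|\chi_x\psi\|$ is dominant. Hence
\[
1\le C\sum_{x\text{ dominant}}\|\chi_x\psi\|^2 .
\]
For dominant $x$ let $s\in[s_0,l/2]$ be the least integer such that $|\int u_k\psi^2|>e^{-s}\|\chi_x\psi\|^2$ for some $k$ with $\supp u_k\subset x+\Lambda_s$. If $s>s_0$, then $\omega\in\cB_{s-1,k}(x)$. We define $\cB_{s_0-1,k}(x)$ as the sure event. Summing over an orthonormal basis of eigenfunctions, we obtain
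\begin{equation}\label{e:trace}
\Tr P_\omega^l(I)\le C\sum_x\sum_{s_0\le s\le l/2}e^s\sum_{k:\ \supp u_k\subset x+\Lambda_s}1_{\cB_{s-1,k}(x)}\,M_k,
\end{equation}
where $M_k=\sum_{E'\in I}\|P_\omega^l(\{E'\})u_kP_\omega^l(\{E'\})\|_1$ is a sum of trace norms.

By first order perturbation theory, $M_k$ is the sum of $|\partial E_n/\partial\omega_k|$ over the analytic eigenvalue branches $E_n(\omega_k)$ which lie in $I$. The area formula and Lemma \ref{l:cross}(a) give
\[
\int M_k\,f(\omega_k)\,d\omega_k\le\|f\|_\infty\int_I\ \sum_{\omega_k\in\supp f}\dim\ker(H_\omega^l-E')\,dE'\le C\int_In_{E'}(X)\,dE' .
\]
Here $n_{E'}$ is the index $n$ of $H_\omega^l-E'$, and $X$ is any set containing $\supp u_k$. We take for $X$ a cube of volume $O(s^d)$ which contains the supports of all $u_j$ meeting $x+\Lambda_s$. Then $n_{E'}(X)$ is independent of $\cB_{s-1,k}(x)$. By Proposition \ref{p:shift}(b), applied conditionally on the coupling constants outside a maximal $m$-separated set of sites, its expectation is $O(s^d)$. Combining this with \eqref{e:prob} and \eqref{e:trace}, we arrive at
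\[
\EE\Tr P_\omega^l(I)\le Ce^{-l}+C(2l+1)^d\,|I|\sum_{s\ge s_0}s^{2d}\exp\big(Cs-(s-1)^{6/5}\big).
\]
The series converges, and \eqref{e:wegner} follows.
\end{proof}

\begin{rem}
We do not obtain the optimal estimate for every $u$ at every energy. Propositions \ref{p:shift} and \ref{p:neutral} hold for every $u$ and $V_\per$, so for $d\ge2$ the general case would follow from the deterministic, local property of rigidity. The rim is used in \eqref{e:garding} and Lemma \ref{l:radiate}. They force the normalised sources $u\psi$ of almost neutral solutions to accumulate in a weakly compact set of radiating functions. We do not know a substitute if $u$ takes both signs near the boundary of its support. The assumptions $V_\per=0$ and $0\in\supp f$ make Faddeev's Green functions explicit.
\end{rem}

\begin{thebibliography}{AENSS06}

\bibitem[AENSS06]{AENSS06}
M.~Aizenman, A.~Elgart, S.~Naboko, J.~H. Schenker, and G.~Stolz.
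Moment analysis for localization in random Schr\"odinger operators.
{\em Invent. Math.}, 163:343--413, 2006.

\bibitem[BK05]{BK05}
J.~Bourgain and C.~E. Kenig.
On localization in the continuous Anderson--Bernoulli model in higher dimension.
{\em Invent. Math.}, 161:389--426, 2005.

\bibitem[BK13]{BK13}
J.~Bourgain and A.~Klein.
Bounds on the density of states for Schr\"odinger operators.
{\em Invent. Math.}, 194:41--72, 2013.

\bibitem[CHK07a]{CHK07a}
J.-M. Combes, P.~D. Hislop, and F.~Klopp.
An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators.
{\em Duke Math. J.}, 140:469--498, 2007.

\bibitem[CHK07b]{CHK07b}
J.-M. Combes, P.~D. Hislop, and F.~Klopp.
Some new estimates on the spectral shift function associated with random Schr\"odinger operators.
arXiv:math-ph/0605030.

\bibitem[EH12]{EH12}
L.~Erd\H os and D.~Hasler.
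Wegner estimate and Anderson localization for random magnetic fields.
{\em Comm. Math. Phys.}, 309:507--542, 2012.

\bibitem[ESS14]{ESS14}
A.~Elgart, M.~Shamis, and S.~Sodin.
Localisation for non-monotone Schr\"odinger operators.
{\em J. Eur. Math. Soc.}, 16:909--924, 2014.

\bibitem[Fad65]{Fad65}
L.~D. Faddeev.
Increasing solutions of the Schr\"odinger equation.
{\em Dokl. Akad. Nauk SSSR}, 165:514--517, 1965.

\bibitem[Geb19]{Geb19}
M.~Gebert.
A lower Wegner estimate and bounds on the spectral shift function for continuum random Schr\"odinger operators.
arXiv:1807.10060.

\bibitem[HK02]{HK02}
P.~D. Hislop and F.~Klopp.
The integrated density of states for some random operators with nonsign definite potentials.
{\em J. Funct. Anal.}, 195:12--47, 2002.

\bibitem[Kle13]{Kle13}
A.~Klein.
Unique continuation principle for spectral projections of Schr\"odinger operators and optimal Wegner estimates for non-ergodic random Schr\"odinger operators.
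{\em Comm. Math. Phys.}, 323:1229--1246, 2013.

\bibitem[Klo95]{Klo95}
F.~Klopp.
Localization for some continuous random Schr\"odinger operators.
{\em Comm. Math. Phys.}, 167:553--569, 1995.

\bibitem[KV06]{KV06}
V.~Kostrykin and I.~Veseli\'c.
On the Lipschitz continuity of the integrated density of states for sign-indefinite potentials.
{\em Math. Z.}, 252:367--392, 2006.

\bibitem[LPTV15]{LPTV15}
K.~Leonhardt, N.~Peyerimhoff, M.~Tautenhahn, and I.~Veseli\'c.
Wegner estimate and localization for alloy-type models with sign-changing exponentially decaying single-site potentials.
{\em Rev. Math. Phys.}, 27, 2015. arXiv:1309.0109.

\bibitem[RV13]{RV13}
C.~Rojas-Molina and I.~Veseli\'c.
Scale-free unique continuation estimates and applications to random Schr\"odinger operators.
{\em Comm. Math. Phys.}, 320:245--274, 2013.

\bibitem[Syl12]{Syl12}
J.~Sylvester.
Discreteness of transmission eigenvalues via upper triangular compact operators.
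{\em SIAM J. Math. Anal.}, 44:341--354, 2012.

\bibitem[Ves02]{Ves02}
I.~Veseli\'c.
Wegner estimate and the density of states of some indefinite alloy type Schr\"odinger operators.
{\em Lett. Math. Phys.}, 59:199--214, 2002.

\bibitem[Ves10]{Ves10}
I.~Veseli\'c.
Wegner estimates for sign-changing single site potentials.
{\em Math. Phys. Anal. Geom.}, 13:299--313, 2010. arXiv:0806.0482.

\bibitem[Weg81]{Weg81}
F.~Wegner.
Bounds on the density of states in disordered systems.
{\em Z. Phys. B}, 44:9--15, 1981.

\end{thebibliography}
\end{document}
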